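\documentclass[11pt]{article}

\usepackage{amsfonts,amsmath,latexsym,hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]

\newenvironment{proof}[1][Proof]
      {\par\medskip\noindent{\bf #1:}\hspace{1mm}}
      {\hfill$\Box$\par\medskip}

\def\ZZ{\mathbb{Z}}
\def\RR{\mathbb{R}}
\DeclareMathOperator{\Cay}{Cay}

\title{\vspace{-0.7cm}A short proof that Cayley graphs give hypergraph expanders}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Conlon showed how to turn expanding Cayley graphs over $\ZZ_2^t$ into sparse $3$-uniform hypergraphs which are both edge-expanders and triple-expanders. We give a short proof of his theorem, with better constants, using only Parseval's identity and the Cauchy--Schwarz inequality. The argument determines the triple expansion of these hypergraphs to within a factor of two and gives the exact spectral gap of the random walk on their edges.
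\end{abstract}

\section{Introduction}

Expander graphs can be built in many ways (see the survey~\cite{HLW06}), but sparse hypergraphs with comparable properties are harder to find, and the best known examples, the Ramanujan complexes~\cite{LSV05}, rest on deep algebra. Conlon~\cite{C19} discovered an elementary construction of $3$-uniform expanders of polylogarithmic degree. The purpose of this note is to give an analysis which is about as simple as the construction. We start by recalling the latter.

A set $S \subseteq \ZZ_2^t$ is a {\it Sidon set} if different two-element subsets of $S$ have different sums, or, in the language of~\cite{C19}, if $s_1 + s_2 = s'_1 + s'_2$ has only trivial solutions in $S$. The hypergraph $H = H(\ZZ_2^t, S)$ has the elements of $\ZZ_2^t$ as its vertices and the sets
\[x + \{a, b, c\} = \{x + a, x + b, x + c\},\]
for $x \in \ZZ_2^t$ and distinct $a, b, c \in S$, as its {\it triples}. We always assume that $|S| \geq 3$, since there are no triples otherwise. An {\it edge} is a pair of vertices lying in a common triple. We write $T$ for the set of triples and $E$ for the set of edges, and call the graph formed by $E$ the {\it skeleton} of $H$.

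For $F \subseteq E$, let $N_T(F)$ be the set of triples which contain both an edge in $F$ and an edge outside $F$, and let $N_E(F)$ be the set of edges outside $F$ which share a triple with an edge in $F$. Then $H$ is an {\it $\eta$-edge-expander} if $|N_E(F)| \geq \eta |F|$ whenever $|F| \leq |E|/2$, and an {\it $\eta$-triple-expander} if $|N_T(F)| \geq \eta |F|$ whenever $|F| \leq |E|/2$.

Both properties are inherited from the Cayley graph $\Cay(\ZZ_2^t, S)$, in which $x$ is adjacent to $x + s$ for each $s \in S$. As usual, for a graph $G$ with adjacency eigenvalues $\lambda_1 \geq \lambda_2 \geq \cdots$, we put $\lambda(G) = \max_{i \geq 2} |\lambda_i|$.

\begin{theorem} \label{thm:main}
Let $0 < \epsilon \leq 1$ and let $S \subseteq \ZZ_2^t$ be a Sidon set with $\lambda(\Cay(\ZZ_2^t, S)) \leq (1 - \epsilon)|S|$. Then $H(\ZZ_2^t, S)$ is an $\frac{\epsilon}{4}$-edge-expander and an $\frac{\epsilon}{2}|S|$-triple-expander.
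\end{theorem}

This implies Conlon's main result~\cite[Theorem 1.1]{C19}, which has the same hypotheses and the constants $\frac{\epsilon^2}{128}$ and $\frac{\epsilon^2}{64}|S|$. For $C$ a large constant, a random set of $Ct$ elements satisfies the hypotheses with $\epsilon = 1/2$ with high probability, by the Alon--Roichman theorem~\cite{AR94} and a union bound.

The proof also controls the random walk of Kaufman and Mass~\cite{KM17}, which moves from an edge $e$ to a uniformly chosen edge $e'$ with $e \cup e' \in T$. Write $\mathbf{p}_i$ for its distribution after $i$ steps and $\mathbf{u}$ for the uniform distribution on $E$. The following bound appears in~\cite{C19} with $1 - \Omega(\epsilon^4)$ in place of $1 - \frac{\epsilon}{2}$.

\begin{corollary} \label{cor:mixing}
Under the hypotheses of Theorem~\ref{thm:main}, $\|\mathbf{p}_i - \mathbf{u}\|_2 \leq (1 - \frac{\epsilon}{2})^i$ for every initial distribution $\mathbf{p}_0$ and every $i \geq 0$.
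\end{corollary}

There are several earlier routes to results of this kind. Conlon~\cite{C19} sorts the cliques $x + S$ according to whether $F$ nearly fills them, computes the eigenvalues of the skeleton, uses the expander mixing lemma to place a fair share of $F$ in the cliques which are not nearly full and then applies de Caen's inequality~\cite{dC98} within each of these. Conlon, Tidor and Zhao~\cite{CTZ20} treat all uniformities, under a stronger independence assumption on $S$, by finding a blow-up of a Cayley graph inside a power of an auxiliary graph. Karni and Kaufman~\cite{KK20a, KK20b}, whose work is the closest to ours, lift the random walk to a double cover, compare its square with the zig-zag product of the skeleton and a Johnson graph and then invoke the zig-zag theorem~\cite{RVW02}. One can also feed the spectra of the skeleton and the vertex links into the general local-to-global theorem of Alev and Lau~\cite{AL20}. A linear dependence on $\epsilon$ is already present in~\cite{CTZ20}, so our main contribution is the proof.

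All of these routes need a device for combining local expansion with the expansion of the skeleton. We need no such device, and we never estimate the expansion of the skeleton. Our starting point is Conlon's observation that the edge $x + \{a, b\}$ is unchanged when $x$ is replaced by $x + a + b$. We read this as a periodicity statement. It forces the Fourier coefficient at a character $\chi$ of any function of this edge to vanish unless $\chi(a) = \chi(b)$. Since each non-trivial character splits $S$ into two large parts, each non-zero coefficient has many zeros as neighbours, and this is the source of the expansion. The individual Fourier-analytic facts are standard, but we have not seen them used in this way on Conlon's hypergraphs.

\section{Proofs}

Throughout this section, $S$ and $\epsilon$ are as in Theorem~\ref{thm:main} and $d = |S|$. Sums over $a, b$ or over $a, b, c$ run over ordered tuples of distinct elements of $S$.

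We first count the representations of edges and triples. The vertices of the edge $x + \{a, b\}$ add up to $a + b$, which determines $\{a, b\}$ because $S$ is a Sidon set. Hence, each edge has exactly two representations,
\begin{equation} \label{eqn:two}
x + \{a, b\} = (x + a + b) + \{a, b\}.
\end{equation}
Each triple $x + \{a, b, c\}$ has exactly one, since its edges determine $\{a, b, c\}$ and its vertices add up to $x + a + b + c$. To choose a triple through a given edge is therefore to choose a representation of the edge and a third element of $S$, so each edge lies in exactly $2(d-2)$ triples.

The characters of $\ZZ_2^t$ are the homomorphisms $\chi : \ZZ_2^t \rightarrow \{\pm 1\}$. They form an orthogonal basis for the functions $g : \ZZ_2^t \rightarrow \RR$, so the coefficients $\widehat{g}(\chi) = 2^{-t/2} \sum_x g(x) \chi(x)$ satisfy Parseval's identity $\sum_\chi \widehat{g}(\chi)^2 = \sum_x g(x)^2$. A non-trivial character is an eigenvector of $\Cay(\ZZ_2^t, S)$, orthogonal to the constants, with eigenvalue $\sum_{s \in S} \chi(s)$. This sum is at most $(1 - \epsilon)d$ in absolute value, so {\it every non-trivial character takes each of the values $\pm 1$ on at least $\epsilon d/2$ elements of $S$}.

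For the trivial character, we will use the following classical inequality, which expresses the spectral gap of the line graph of $K_d$ (see, for instance,~\cite{BH12}).

\begin{lemma} \label{lem:pairs}
If real numbers $w_{ab} = w_{ba}$ satisfy $\sum_{a,b} w_{ab} = 0$, then
\[\sum_{a,b,c} (w_{ab} - w_{ac})^2 \geq d \sum_{a,b} w_{ab}^2.\]
\end{lemma}

\begin{proof}
Put $r_a = \sum_{b \neq a} w_{ab}$, $R = \sum_a r_a^2$ and $W = \sum_{a,b} w_{ab}^2$. The left-hand side expands to $2(d-1)W - 2R$, so we need $2R \leq (d-2)W$. By symmetry, $\sum_{a,b} w_{ab}(r_a + r_b) = 2R$ and, since $\sum_a r_a = 0$, we have $\sum_{a,b} (r_a + r_b)^2 = 2(d-2)R$. The Cauchy--Schwarz inequality now gives $(2R)^2 \leq 2(d-2)RW$, which suffices.
\end{proof}

We come to the main estimate. For $f : E \rightarrow \RR$, let
\[Q(f) = \sum_{\{e, e'\} \,:\, e \cup e' \in T} (f(e) - f(e'))^2,\]
where the sum is over unordered pairs of edges.

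\begin{theorem} \label{thm:gap}
If $f : E \rightarrow \RR$ satisfies $\sum_e f(e) = 0$, then $Q(f) \geq 2 \epsilon d \sum_e f(e)^2$.
\end{theorem}

\begin{proof}
For distinct $a, b \in S$, let $f_{ab}(x) = f(x + \{a, b\})$. By our count of representations,
\[2Q(f) = \sum_{a,b,c} \sum_x (f_{ab}(x) - f_{ac}(x))^2 \quad \textrm{and} \quad 4 \sum_e f(e)^2 = \sum_{a,b} \sum_x f_{ab}(x)^2.\]
By Parseval's identity, it is therefore enough to prove, for each character $\chi$, that the numbers $w_{ab} = \widehat{f_{ab}}(\chi)$ satisfy
\begin{equation} \label{eqn:char}
\sum_{a,b,c} (w_{ab} - w_{ac})^2 \geq \epsilon d \sum_{a,b} w_{ab}^2.
\end{equation}
If $\chi$ is trivial, then $\sum_{a,b} w_{ab} = 4 \cdot 2^{-t/2} \sum_e f(e) = 0$ and Lemma~\ref{lem:pairs} applies.

Suppose that $\chi$ is non-trivial. By~\eqref{eqn:two}, $f_{ab}(x) = f_{ab}(x + a + b)$, so $w_{ab} = \chi(a) \chi(b) w_{ab}$. That is,
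\[w_{ab} = 0 \quad \textrm{whenever } \chi(a) \neq \chi(b).\]
Now take any $a, b$ with $\chi(a) = \chi(b)$. There are at least $\epsilon d/2$ elements $c \in S$ with $\chi(c) \neq \chi(a)$ and, for each of them, $(w_{ab} - w_{ac})^2 = w_{ab}^2$. Thus, the terms with $\chi(a) = \chi(b) \neq \chi(c)$ contribute at least $\frac{\epsilon d}{2} \sum_{a,b} w_{ab}^2$ to the left-hand side of~\eqref{eqn:char}. The terms with $\chi(a) = \chi(c) \neq \chi(b)$ contribute as much again, which proves~\eqref{eqn:char}.
\end{proof}

The two expansion properties follow by taking $f$ to be a balanced indicator function.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $F \subseteq E$ have density $p = |F|/|E| \leq 1/2$ and put $f = 1_F - p$, so that $\sum_e f(e) = 0$ and $\sum_e f(e)^2 = (1-p)|F|$. A triple contributes $2$ to $Q(f)$ if it is in $N_T(F)$ and $0$ otherwise. Hence, by Theorem~\ref{thm:gap},
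\[|N_T(F)| \geq \epsilon d (1-p)|F| \geq \frac{\epsilon}{2} d |F|.\]
Every triple in $N_T(F)$ contains an edge of $N_E(F)$ and every edge lies in fewer than $2d$ triples, so $|N_E(F)| \geq |N_T(F)|/(2d) \geq \frac{\epsilon}{4}|F|$.
\end{proof}

For the random walk, we must also bound the least eigenvalue. Here the standard argument for an edge-disjoint union of triangles is enough.

\begin{proof}[Proof of Corollary~\ref{cor:mixing}]
Let $M$ be the adjacency matrix of the graph on $E$ in which $e$ and $e'$ are adjacent when $e \cup e' \in T$. This graph is regular of degree $D = 4(d-2)$ and the walk has transition matrix $M/D$. If $\sum_e f(e) = 0$, then Theorem~\ref{thm:gap} gives
\[\langle f, Mf \rangle = D\|f\|_2^2 - Q(f) \leq \left(1 - \frac{\epsilon}{2}\right) D \|f\|_2^2,\]
while
\[\langle f, Mf \rangle + \frac{D}{2} \|f\|_2^2 = \sum_{\tau \in T} \Big(\sum_{e \subset \tau} f(e)\Big)^2 \geq 0.\]
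On the invariant subspace of functions with sum zero, the eigenvalues of the symmetric matrix $M/D$ therefore lie in $[-\frac{1}{2}, 1 - \frac{\epsilon}{2}]$, so its norm there is at most $1 - \frac{\epsilon}{2}$. To finish, note that $\mathbf{p}_i - \mathbf{u} = (M/D)^i (\mathbf{p}_0 - \mathbf{u})$ and $\|\mathbf{p}_0 - \mathbf{u}\|_2^2 = \|\mathbf{p}_0\|_2^2 - 1/|E| \leq 1$.
\end{proof}

\section{Further remarks}

{\bf Sharpness.}

Let $S$ be any Sidon set of size $d \geq 3$ and write $\lambda = \lambda(\Cay(\ZZ_2^t, S))$. Choose a non-trivial character $\chi$ with $|\sum_{s \in S} \chi(s)| = \lambda$, so that $\chi$ takes one of its values on a set $U \subseteq S$ of size exactly $(d + \lambda)/2$. Note that $|U| \geq 2$. Let $F$ consist of the edges $x + \{a, b\}$ with $a, b \in U$ and $\chi(x) = 1$, a condition on which the two representations in~\eqref{eqn:two} agree. Then $0 < |F| \leq |E|/2$. A triple $x + \{a, b, c\}$ through such an edge is in $N_T(F)$ precisely when $c \notin U$, in which case it has no other edge in $F$. Hence, $|N_T(F)| = 2(d - |U|)|F| = (d - \lambda)|F|$. Together with Theorem~\ref{thm:main}, this shows that the best triple expansion constant $h_T(H)$ always satisfies
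\[\frac{1}{2}(d - \lambda) \leq h_T(H) \leq d - \lambda.\]
In particular, the spectral hypothesis is necessary for triple expansion, as well as sufficient.

\vspace{3mm}

{\bf The spectrum of the walk.}

The same idea yields all the eigenvalues of $M$. Let $\chi$ be any character and let $U$ be one of the two sets $\{s \in S : \chi(s) = 1\}$ and $\{s \in S : \chi(s) = -1\}$. Given a function $g$ on the two-element subsets of $S$ which is supported on the subsets of $U$, the formula $f(x + P) = \chi(x) g(P)$ defines a function on $E$. For $P = \{a, b\}$, summing over the two representations in~\eqref{eqn:two} gives
\[(Mf)(x + P) = \chi(x) \big(1 + \chi(a)\chi(b)\big) \sum_{P' \,:\, |P' \cap P| = 1} g(P'),\]
which vanishes unless $P \subseteq U$. So $M$ acts on these functions as twice the adjacency matrix of the line graph of the complete graph on $U$. Fourier expansion of each $f_{ab}$ shows that $\RR^E$ is the direct sum of these spaces over all choices of $\chi$ and $U$, so the spectrum of $M$ is the union of the doubled spectra of these line graphs. In particular, the set $U$ from the previous remark contributes the eigenvalue $4(|U| - 2) = D - 2(d - \lambda)$, with an eigenvector of sum zero. Thus, the constant in Theorem~\ref{thm:gap}, taken with $\epsilon d = d - \lambda$, is best possible for every $S$, and the second largest eigenvalue of $M$ is exactly $D - 2(d - \lambda)$.

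\end{document}
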